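\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\sgn}{sgn}

\title[Rational points on cyclic covers]{Sharp and uniform error terms for the rational points on cyclic covers in the absence of roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a prime and $q\not\equiv0,1\bmod\ell$ a prime power. Bary-Soroker and Meisner showed that the number of rational points on a random $\ell$-cyclic cover of $\Pp^1_{\Ff_q}$ of genus $g$ tends in law to $\ell$ times a binomial variable, with error $O(q^{-(1/2-\epsilon)D})$, where $D=2+2g/(\ell-1)$.

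We find the true order of this error for all such $q$ and $\ell$, including the power of $D$. The exponent $1/2$ becomes $2/3$ if $\ell\geq5$, $3/4$ if $\ell=3$ and $q>2$, and $4/5$ if $\ell=3$ and $q=2$. We also let $q$ vary. The limit law holds for distribution functions uniformly in all $q$. It holds in total variation for $q\leq g^{1+1/\ell}$, although the fibers over the rational points are far from independent once $q$ is much larger than $g\log g$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Hasse and Weil, a smooth projective curve $C$ of genus $g$ over $\Ff_q$ has $q+1+O(g\sqrt q)$ rational points. When $g$ is large this says little, and one asks instead how $\#C(\Ff_q)$ varies in a family.

For hyperelliptic curves, Kurlberg and Rudnick \cite{KR} showed that the limit as $g\to\infty$ is a sum of independent random variables, one for each rational point of the line. Similar laws are known for cyclic and abelian covers when $\Ff_q$ contains the relevant roots of unity \cite{BDFL,BDFKLOW,Me}; see also \cite{YZ} for superelliptic curves.

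We work in the setting of Bary-Soroker and Meisner \cite{BM}, where these roots are missing. Let $\ell$ be a prime and $q\not\equiv0,1\bmod\ell$ a prime power. Let $n\geq2$ be the order of $q$ modulo $\ell$, and put
\[
r=\frac{\ell-1}{n},\qquad D=2+\frac{2g}{\ell-1}.
\]
The set $\Hh_{g,\ell}$ of $\ell$-cyclic covers of $\Pp^1_{\Ff_q}$ of genus $g$ is nonempty exactly when $D$ is a multiple of $n$, and we then call $g$ \emph{admissible}. Choose $C$ uniformly from $\Hh_{g,\ell}$. Let $X_1,\dots,X_{q+1}$ be independent, each equal to $\ell$ with probability $1/\ell$ and to $0$ otherwise, and set
\[
\Delta_N=\Prob\left(\#C(\Ff_q)=N\right)-\Prob\Big(\sum_{i=1}^{q+1}X_i=N\Big).
\]
Then \cite[Theorem~1.1]{BM} says that, for fixed $q$ and $\ell$,
\begin{equation}\label{eq:BM}
\Delta_N=O\big(q^{-(1/2-\epsilon)D}\big).
\end{equation}
Error terms of the same square-root size occur in related counts of characters \cite{Lin}. He \cite{He} has recently proved equidistribution at a fixed finite set of places for all abelian groups over any fixed global function field, in the form of a limit.

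Our first result replaces \eqref{eq:BM} by an asymptotic formula. Define
\[
(\theta,\kappa)=\begin{cases}
\big(2/3,\ r(\ell-5)/3\big), & \ell\geq5,\ 3\nmid n,\\
\big(2/3,\ r(\ell-4)/3\big), & \ell\geq5,\ 3\mid n,\\
\big(3/4,\ q-3\big), & \ell=3,\ q>2,\\
\big(4/5,\ 0\big), & \ell=3,\ q=2.
\end{cases}
\]

\begin{thm}\label{thm:sharp}
Fix $\ell$ and $q\not\equiv0,1\bmod\ell$. There are periodic functions $b_N$ on $n\mathbb Z$, not all identically zero, such that
\[
\Delta_N=\big(b_N(D)+O(1/D)\big)\,D^{\kappa}q^{-\theta D}
\]
as $g\to\infty$ through admissible values. If $\ell=3$ and $q>2$, then $b_N$ is not identically zero for each $N\in\{0,3,\dots,3(q+1)\}$.
\end{thm}

Thus $\sum_N|\Delta_N|\ll D^\kappa q^{-\theta D}$, and the reverse inequality holds along an arithmetic progression of genera. Neither $\theta$ nor $\kappa$ can be improved.

Next we allow $q$ to grow with $g$.

\begin{thm}\label{thm:TV}
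Fix a prime $\ell$, a divisor $n>1$ of $\ell-1$, and
\[
0<\delta<\min\Big(r,\frac1{\log2}\Big)\log\frac{\ell}{\ell-1}.
\]
There is $c>0$ such that
\[
\sum_N|\Delta_N|\ll g^{-c},
\]
uniformly for admissible $g\geq1$ and prime powers $q\leq g^{1+\delta}$ of order $n$ modulo $\ell$. One may always take $\delta=1/\ell$, and for $\ell=3$ one may take $\delta=2/5$.
\end{thm}

\begin{thm}\label{thm:all}
For all $q\not\equiv0,1\bmod\ell$, all admissible $g\geq1$ and all real $y$,
\[
\Prob\left(\#C(\Ff_q)\leq y\right)=\Prob\Big(\sum_{i=1}^{q+1}X_i\leq y\Big)+O_\ell\big(g^{-1/2}\big).
\]
\end{thm}

Theorem~\ref{thm:all} is a quantitative counterpart of the Gaussian limits found in \cite{KR,BDFL} when $q$ and $g$ both grow. Theorem~\ref{thm:TV} is finer, since it distinguishes neighbouring values of $N$.

The explanation given in \cite{BM} for the limit law is that the rational points of the line split independently in $C$. This explanation breaks down inside the range of Theorem~\ref{thm:TV}. For large $g$ there are at most $q^{2D}$ covers (Lemma~\ref{lem:A0}), while the independent model gives each splitting pattern probability at most $(1-1/\ell)^{q+1}$. So if $q/(g\log g)\to\infty$, the patterns which actually occur have total probability $o(1)$ in the model. The number of split points is nevertheless close to binomial.

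One would like to know that $\sum_N|\Delta_N|\to0$ as $g\to\infty$ with no restriction on $q$. We do not prove this, and we do not claim that the range of $\delta$ is optimal. For the related problem of total variation limits in fixed genus, see Ma and Yap \cite{MY}.

We now describe the proofs. As in \cite{BDFKLOW,BM}, class field theory parametrizes the covers (Section~\ref{sec:param}) and leads to Euler products. In Section~\ref{sec:count} we continue these products beyond the circle $|u|=q^{-1/2}$, where \cite{BM} stops, by factoring them into Artin $L$-functions. This is the classical method of Estermann, Kurokawa and Moroz; see \cite{Al1}, and \cite{Al2} for lower order terms over number fields. Our task is to decide which poles survive. For $\ell=3$ and $q>2$ the answer is governed by the curve $Y^3=X^q-X$.

For Theorem~\ref{thm:TV}, it is not enough to know that the vector of Frobenius elements has small Fourier coefficients, since such a vector may have very few Hamming weights \cite{DILV}. We use instead that it is a sum of independent vectors, one for each branch point. Each summand allows one application of the Cauchy--Schwarz inequality, which removes a proportion of about $1/\ell$ of the coordinates (Section~\ref{sec:bias}), and there are about $r\log g$ summands (Section~\ref{sec:degrees}). Such differencing is familiar from the work of Babai, Nisan and Szegedy \cite{BNS} and of Viola \cite{Vi}. The separate treatment of functions of small variance follows Gopalan, Kane and Meka \cite{GKM}, and the use of Parseval's identity for random translates appears in \cite{Baz}. The theorems are proved in Section~\ref{sec:proofs}.

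Implied constants may depend on $\ell$ and $\delta$. They depend on $q$ only in Theorem~\ref{thm:sharp} and in Sections~\ref{sec:cont}, \ref{sec:Aw} and~\ref{sec:proof1}. We may and do assume that $g$ is large.

\section{Parametrizing the Covers}\label{sec:param}

\subsection{Class Field Theory}
Let $K=\Ff_q(X)$, and let $\mathcal O_P$ be the completed local ring at a prime $P$. Each $\ell$-cyclic extension of $K$ corresponds to exactly $\ell-1$ nonzero continuous homomorphisms $\psi\colon\mathbb A_K^*/K^*\to\Ff_\ell$. Since $K$ has class number one,
\[
\mathbb A_K^*/K^*\cong\pi_\infty^{\mathbb Z}\times\Big(\prod_P\mathcal O_P^*\Big)\big/\Ff_q^*,
\]
where $\pi_\infty$ is a uniformizer at infinity. A homomorphism $\psi_P\colon\mathcal O_P^*\to\Ff_\ell$ factors through the residue field, and it kills $\Ff_q^*$ because $\ell\nmid q-1$. There are $\ell-1$ nonzero ones if $n\mid\deg P$, and none otherwise.

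Hence $\psi$ amounts to a free choice of $c_0=\psi(\pi_\infty)\in\Ff_\ell$ and of a \emph{branch datum}: a finite set $\B$ of primes of degree divisible by $n$, with a nonzero $\psi_P$ for each $P\in\B$.

\subsection{Genus and Number of Points}
If $\B\neq\emptyset$, the extension is geometric, and the Riemann--Hurwitz formula gives $\sum_{P\in\B}\deg P=D$. So a uniform element of $\Hh_{g,\ell}$ is obtained from a uniform branch datum of degree $D$ and an independent uniform $c_0$.

Put $M=q+1$ and $V=\Ff_\ell^{\Pp^1(\Ff_q)}$, and let $\one\in V$ be the all-one vector. No rational point lies in $\B$, so the Frobenius elements at the rational points form a vector $v\in V$, with $v_\infty=c_0$. Evaluating $\psi$ at the principal id\`eles $X-x$ gives
\begin{equation}\label{eq:v}
v=c_0\one+\sum_{P\in\B}a(P,\psi_P),
\end{equation}
where $a(P,\psi_P)$ has coordinate $-\psi_P(X-x)$ at $x\in\Ff_q$ and $0$ at $\infty$. A point $x$ splits if $v_x=0$ and is inert otherwise. Therefore
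\begin{equation}\label{eq:Z}
\#C(\Ff_q)=\ell Z(v),\qquad Z(v)=\#\{x:v_x=0\}.
\end{equation}
Throughout, $U$ is a uniform element of $V$. Thus $\ell Z(U)$ has the law of $\sum X_i$.

\section{Character Sums}\label{sec:count}

\subsection{Generating Series}
For $w\in V$ let $\chi_w(v)=\exp(2\pi i\,w\cdot v/\ell)$, and let $|w|$ be the number of nonzero coordinates of $w$. We write the Fourier expansion of a function on $V$ as $F=\sum_w\widehat F(w)\chi_w$.

Averaging over $c_0$ shows that $\E\chi_w(v)=0$ unless $\sum_xw_x=0$. Let $W$ be the set of nonzero $w$ with $\sum_xw_x=0$. For $w\in W\cup\{0\}$ put $f_w=\prod_{x\in\Ff_q}(X-x)^{w_x}$, with exponents in $[0,\ell-1]$, and
\[
s_w(P)=\begin{cases}
\ell-1, & n\mid\deg P\text{ and $f_w$ is an $\ell$-th power modulo }P,\\
-1, & n\mid\deg P\text{ and $f_w$ is not an $\ell$-th power modulo }P,\\
0, & n\nmid\deg P.
\end{cases}
\]
By \eqref{eq:v}, $w\cdot v=-\sum_{P\in\B}\psi_P(f_w)$. Summing over the branch data, we obtain
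\begin{equation}\label{eq:G}
\E\chi_w(v)=\frac{A_w(D)}{A_0(D)},\qquad
\G_w(u)=\sum_{D\geq0}A_w(D)u^D=\prod_P\big(1+s_w(P)u^{\deg P}\big).
\end{equation}

For $w\in W$, let $C_w$ be the smooth projective model of $Y^\ell=f_w(X)$. It is branched exactly over the support of $w$, so its genus is $(\ell-1)(|w|-2)/2$. If $\deg P\geq2$, then $Y^\ell=f_w$ has $1+s_w(P)$ solutions modulo $P$. Only $O(q^{k/2})$ points of $\Pp^1(\Ff_{q^k})$ have degree less than $k$. So the Hasse--Weil bound for $\#C_w(\Ff_{q^k})$ gives
\begin{equation}\label{eq:Weil}
\sum_{\deg P=k}s_w(P)\ll\frac{|w|\,q^{k/2}}{k}\qquad(w\in W).
\end{equation}

\subsection{Estimates Uniform in $q$}
Write $D=nd$ and $Q=q^n\geq4$. The number $\pi(k)$ of primes of degree $k\geq2$ satisfies $q^k-O(q^{k/2})\leq k\pi(k)\leq q^k$.

\begin{lem}\label{lem:A0}
We have $A_0(D)=c_qd^{r-1}q^D(1+O(1/d))$, where $c_q\asymp1$.
\end{lem}

\begin{proof}
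With $z=Qu^n$ we have $\G_0(u)=(1-z)^{-r}H(z)$, where
\[
H(z)=\prod_{m\geq1}\big(1+(\ell-1)(z/Q)^m\big)^{\pi(nm)}e^{-rz^m/m}.
\]
For $|z|\leq3/2$ the $m$-th factor is $1+O((3/4)^m)$, and at $z=1$ every factor is at least $e^{-r}$. So $H$ is holomorphic and $O(1)$ in $|z|<3/2$, and $H(1)\asymp1$. Extracting the coefficient of $z^d$ gives the lemma with $c_q=H(1)/(r-1)!$.
\end{proof}

\begin{lem}\label{lem:uniform}
For $w\neq0$ we have $|\E\chi_w(v)|\leq e^{O(|w|)}q^{-D/3}$. If $q\leq D$, then $\sum_N|\Delta_N|\ll q^{-D/4}$.
\end{lem}

\begin{proof}
We may assume $w\in W$. Since $|1+y|\leq\exp(\operatorname{Re}y+|y|^2/2)$, the bound \eqref{eq:Weil} shows that on $|u|=q^{-2/3}$,
\[
\prod_{\deg P\leq D}\big|1+s_w(P)u^{\deg P}\big|\leq\exp\Big(O\Big(\sum_{k\geq1}\big(|w|q^{-k/6}+q^{-k/3}\big)\Big)\Big)=e^{O(|w|)}.
\]
Cauchy's inequality and Lemma~\ref{lem:A0} give the first claim. By Fourier inversion,
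\[
\sum_N|\Delta_N|\leq\sum_{w\neq0}|\E\chi_w(v)|\leq e^{O(q)}q^{-D/3},
\]
and $e^{O(q)}\ll q^{q/12}\leq q^{D/12}$ when $q\leq D$.
\end{proof}

\subsection{Meromorphic Continuation}\label{sec:cont}
Fix $q$ and $w\in W$. The Galois group $\Gamma$ of $Y^\ell-f_w$ over $K$ acts on the roots as the group of maps $j\mapsto hj+t$ of $\Ff_\ell$, with $h\in\langle q\rangle$ and $t\in\Ff_\ell$. Let $\rho$ be the permutation character minus the trivial character. It equals $\ell-1$ at the identity, $-1$ at the other translations, and $0$ when $h\neq1$. Primes of degree at least $2$ are unramified, and satisfy $s_w(P)=\rho(\Frob_P)$.

For a virtual character $\tau$ of $\Gamma$, let $L(u,\tau)$ be its Artin $L$-function. The linear characters $\lambda$ of $\Gamma$ factor through $\langle q\rangle=\operatorname{Gal}(\Ff_Q/\Ff_q)$, so
\begin{equation}\label{eq:linear}
L(u,\lambda)=\frac1{(1-\lambda(q)u)(1-q\lambda(q)u)}.
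\end{equation}
Every other irreducible character is induced from a nontrivial character of the translation subgroup, that is, from a ramified Kummer character of $\Ff_Q(X)$. By Weil's theorem its $L$-function is a polynomial with all zeros on $|u|=q^{-1/2}$. Also $L(u,\rho)$ is the numerator $\Ll_w(u)$ of the zeta function of $C_w$.

For a character $\tau$, write $\det(1-z\tau)=\sum_i(-z)^i\wedge^i\tau$, and extend this multiplicatively to virtual characters. There are unique virtual characters $\rho_k$ with
\begin{equation}\label{eq:Witt}
1+\rho z=\prod_{k\geq1}\det(1-z^k\rho_k)^{-1}
\end{equation}
as formal power series over the character ring. Indeed, $\rho_k$ is the coefficient of $z^k$ in $(1+\rho z)\prod_{j<k}\det(1-z^j\rho_j)$. Taking logarithms gives
\begin{equation}\label{eq:rec}
(-1)^{k-1}\rho(\gamma)^k=\sum_{j\mid k}j\,\rho_j(\gamma^{k/j})\qquad(\gamma\in\Gamma).
\end{equation}
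In particular $\rho_1=\rho$, $\rho_2=-\operatorname{Sym}^2\rho$, and $\rho_3(\gamma)=\frac13(\rho(\gamma)^3-\rho(\gamma^3))$.

\begin{prop}\label{prop:cont}
For $w\in W$ and $m\geq1$,
\[
\G_w(u)=H_{w,m}(u)\prod_{k=1}^mL(u^k,\rho_k),
\]
where $H_{w,m}$ is holomorphic in $|u|<q^{-1/(m+1)}$. In this disc it can vanish only at points with $(\ell-1)u^{nj}=-1$ for some $j\geq1$.
\end{prop}

\begin{proof}
Define $H_{w,m}$ by this identity. It is an Euler product. The factors of the $L$-functions have no zeros or poles in $|u|<1$. So there the factor of $H_{w,m}$ at $P$ is holomorphic, with the same zeros as $1+s_w(P)u^{\deg P}$. By \eqref{eq:Witt}, this factor is $1+O(|u|^{(m+1)\deg P})$ in the stated disc when $\deg P\geq2$. The product therefore converges absolutely and locally uniformly, and it vanishes only where a factor does.
\end{proof}

\subsection{Computing $A_w(D)$}\label{sec:Aw}

\begin{prop}\label{prop:Aw}
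For each $w\in W$ there is a periodic function $\beta_w$ on $n\mathbb Z$ with
\[
A_w(D)=\big(\beta_w(D)+O(1/D)\big)D^{\kappa+r-1}q^{(1-\theta)D}.
\]
If $\ell=3$ and $q>2$, then $\beta_w\neq0$ exactly when $w=\pm\one$. In all other cases $\beta_w\neq0$ for every $w\in W$.
\end{prop}

\begin{proof}
We show that $\G_w$ is holomorphic in $|u|<q^{\theta-1}$ and meromorphic in a larger disc, and that its poles on $|u|=q^{\theta-1}$ have order at most $\kappa+r$. We also show that this order is attained exactly for the stated $w$, and only at points $q^{\theta-1}\zeta$ with $\zeta$ a root of unity. The residue theorem then gives the formula, with $\beta_w(D)$ a combination of the corresponding $\zeta^{-D}$ with nonzero coefficients. These functions of $D$ are linearly independent. Since $A_w(D)=0$ for $n\nmid D$, their combination is supported on $n\mathbb Z$. So the proposition will follow.

\smallskip
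\emph{The case $\ell\geq5$.} Apply Proposition~\ref{prop:cont} with $m=3$, in the disc $|u|<q^{-1/4}$. Since $-\rho_2$ is a character, $L(u,\rho_1)L(u^2,\rho_2)$ is holomorphic in this disc, and its zeros there lie on $|u|=q^{-1/2}$. Up to a holomorphic factor without zeros in the disc, $L(u^3,\rho_3)$ equals
\[
\prod_\lambda\big(1-q\lambda(q)u^3\big)^{-\langle\rho_3,\lambda\rangle}.
\]
Now $\rho_3$ equals $\ell(\ell-1)(\ell-2)/3$ at the identity, $-(\ell-1)/3$ at the elements whose multiplier $h$ has order $3$, and $0$ elsewhere. Hence
\[
\langle\rho_3,\lambda\rangle=\frac r3\Big(\ell-2-\sum_{h\in\langle q\rangle\text{ of order }3}\lambda(h)\Big).
\]
The maximum over $\lambda$ is $r(\ell-2)/3$ if $3\nmid n$, and $r(\ell-1)/3$ if $3\mid n$. In both cases it is $\kappa+r>0$. If $q\lambda(q)u^3=1$, then $u^{3n}>0$, so no $u^{nj}$ is a negative real number. Thus $H_{w,3}(u)\neq0$, and no pole is cancelled.

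\smallskip
\emph{Preparation for $\ell=3$.} Here $n=2$, $r=1$ and $\Gamma=S_3$. From \eqref{eq:rec},
\[
\rho_2=-1-\rho,\quad\rho_3=\rho,\quad\rho_4=-\sgn-\rho,\quad\rho_5=1+\sgn+2\rho.
\]
So in $|u|<q^{-1/6}$, up to a holomorphic factor without zeros, $\G_w(u)$ equals
\begin{equation}\label{eq:cubic}
\frac{\Ll_w(u)(1-qu^2)(1+qu^4)}{\Ll_w(u^2)(1-q^2u^{10})}\,H_{w,5}(u).
\end{equation}
For odd $k$, cubing permutes $\Ff_{q^k}$, so $\#C_w(\Ff_{q^k})=q^k+1$. Thus $\Ll_w$ is even, and
\begin{equation}\label{eq:alpha}
\Ll_w(u)=\prod_{i=1}^{|w|-2}(1-\alpha_iu^2),\qquad|\alpha_i|=q,\qquad\prod_i(-\alpha_i)=q^{|w|-2}.
\end{equation}
An unramified rational point of the line has three $\Ff_{q^2}$-points of $C_w$ above it. Counting $C_w(\Ff_{q^2})$ therefore gives
\begin{equation}\label{eq:trace}
-\sum_i\alpha_i=q+1-|w|+\sum_{\deg P=2}s_w(P),
\end{equation}
where the last sum has $q(q-1)/2$ terms, each $2$ or $-1$.

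Since $3\mid q+1$, we have $\one\in W$, and $f_{\one}=X^q-X$. For $x\in\Ff_{q^2}\setminus\Ff_q$ we have $f_{\one}(x)^q=-f_{\one}(x)$. So $f_{\one}(x)^2\in\Ff_q^*$, and $f_{\one}(x)$ is a cube in $\Ff_{q^2}$. By \eqref{eq:alpha} and \eqref{eq:trace},
\begin{equation}\label{eq:Herm}
\Ll_{\pm\one}(u)=(1+qu^2)^{q-1}.
\end{equation}

\smallskip
\emph{The case $\ell=3$, $q>2$.} Then $q\geq5$. On $|u|=q^{-1/4}$ we have $|2u^{2j}|<1$, so $H_{w,5}\neq0$ there. By \eqref{eq:cubic} and \eqref{eq:Herm}, the poles of $\G_{\pm\one}$ in $|u|<q^{-1/5}$ are the roots of $1+qu^4$, and they have order $q-2=\kappa+r$. For $w\neq\pm\one$ we must show that the poles in this disc have order at most $q-3$. By \eqref{eq:cubic}, there are two possibilities to exclude.

Suppose that $-q$ occurs $q-1$ times among the $\alpha_i$. Then $|w|=q+1$, and \eqref{eq:trace} shows that $f_w$ is a cube modulo every quadratic prime. The same then holds for $w'=w-w_\infty\one$, which lies in $W$ and has $|w'|\leq q$. For $w'$, the right side of \eqref{eq:trace} is at least $q(q-1)$ and the left side is at most $q(q-2)$. This is a contradiction.

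Suppose that some $\alpha\neq-q$ occurs at least $q-2$ times. So does $\bar\alpha$, and $2(q-2)>q-1$. Hence $\alpha$ is real, and $\alpha=q$. By \eqref{eq:trace},
\[
-\tfrac12q(q-1)\leq-\sum_i\alpha_i\leq-q(q-3).
\]
This forces $q=5$ and equality, so the $\alpha_i$ are $5,5,5,-5$. Then $\prod_i(-\alpha_i)<0$, contrary to \eqref{eq:alpha}.

\smallskip
\emph{The case $\ell=3$, $q=2$.} Either $|w|=2$ and $\Ll_w=1$, or $w=\pm\one$ and $\Ll_w(u^2)=1+2u^4$. So the only possible poles of \eqref{eq:cubic} are simple poles at the roots of $1-4u^{10}$. At such a root no $u^{2j}$ is negative, since $u^{10}>0$. Hence $H_{w,5}(u)\neq0$, and these poles do occur.
\end{proof}

\section{Sums of Vectors with Small Bias}\label{sec:bias}

This section concerns arbitrary random vectors in $V\cong\Ff_\ell^M$. For such a vector $a$, put $\bias(a)=\max_{w\neq0}|\E\chi_w(a)|$. Adding an independent vector does not increase the bias.

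\begin{lem}\label{lem:moments}
Let $m\geq2$ be even, and let $b$ be a random vector with $|\E\chi_w(b)|\leq\beta$ for $0<|w|\leq m$. Let $Y(v)=\sum_xY_x(v_x)$, where the functions $Y_x\colon\Ff_\ell\to\mathbb R$ have mean zero and $\sum_x\|Y_x\|_\infty^2\leq\sigma^2$, with $\sigma>0$. Put $\Lambda=\sum_w|\widehat Y(w)|$. Then
\begin{align}
\E Y(b)^m&\leq(m\sigma^2)^{m/2}+\beta\Lambda^m,\label{eq:moment}\\
\big|\E e^{iY(b)}-\E e^{iY(U)}\big|&\leq\beta(\ell M)^{m/2}(e^\sigma-1)+2\big(e\sigma/\sqrt m\big)^m.\label{eq:Taylor}
\end{align}
\end{lem}

\begin{proof}
For $j\leq m$, the Fourier expansion of $Y^j$ involves only $|w|\leq m$. Hence $|\E Y(b)^j-\E Y(U)^j|\leq\beta\Lambda^j$. Hoeffding's inequality gives $\E e^{\pm tY(U)}\leq e^{t^2\sigma^2/2}$. Using $y^m\leq(m/et)^m(e^{ty}+e^{-ty})$ with $t=\sqrt m/\sigma$, we get $\E Y(U)^m\leq(m\sigma^2)^{m/2}$. This proves \eqref{eq:moment}.

The Taylor polynomial of $e^{iy}$ of degree $m-1$ has error at most $y^m/m!$. So the left side of \eqref{eq:Taylor} is at most
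\[
\beta\sum_{j=1}^m\frac{\Lambda^j}{j!}+\frac{2(m\sigma^2)^{m/2}}{m!}.
\]
Finally $\Lambda\leq\sqrt\ell\sum_x\|Y_x\|_\infty\leq\sigma\sqrt{\ell M}$ and $m!\geq(m/e)^m$.
\end{proof}

A \emph{product function} is a function $F(v)=\prod_x\phi_x(v_x)$ in which every $\phi_x$ takes values on the unit circle. Its \emph{width} is the number of nonconstant $\phi_x$.

\begin{prop}\label{prop:sum}
Let $1-1/\ell<\xi<1$. There is a constant $B=B(\ell,\xi)$ with the following property. Let $J\geq0$, let $k$ be an even integer, and suppose that
\[
M\geq B,\qquad\xi^JM\leq k,\qquad B2^J\log M\leq k.
\]
Let $a_1,\dots,a_J,b$ be independent random vectors with $\bias(a_j)\leq M^{-B2^j}$ and $\bias(b)\leq M^{-k}$. Then every product function $F$ satisfies
\[
\big|\E F(a_1+\dots+a_J+b)-\E F(U)\big|\leq4/M.
\]
\end{prop}

\begin{proof}
We take $B$ large in terms of $\ell$ and $\xi$. For $0\leq j\leq J$ put
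\[
S_j=a_{j+1}+\dots+a_J+b,\qquad k_j=\xi^{j-J}k,\qquad\epsilon_j=M^{-2^j}.
\]
Then $\bias(S_j)\leq M^{-k}$, $k_j\geq k$ and $\epsilon_j\geq e^{-k/B}$. We prove by descending induction on $j$ that
\begin{equation}\label{eq:ind}
|\E F(S_j)-\E F(U)|\leq4\epsilon_j\quad\text{whenever $F$ has width at most $k_j$.}
\end{equation}
Since $k_0\geq M$, the case $j=0$ is the proposition. For $j=J$ we have $\sum_w|\widehat F(w)|\leq\ell^{k/2}$, so the left side is at most $\ell^{k/2}M^{-k}\leq e^{-k}\leq\epsilon_J$.

Assume \eqref{eq:ind} for some $j\geq1$, and let $F$ have width at most $k_{j-1}$.

\smallskip
\emph{Case 1: $|\E F(U)|\geq\epsilon_{j-1}$.} Multiplying by constants of modulus one, we may assume that each $\phi_x$ has positive mean $\mu_x$. Write $\phi_x=e^{i\vartheta_x}$ with $|\vartheta_x|\leq\pi$. Since $1-\cos\vartheta\geq2\vartheta^2/\pi^2$, we have $\|\vartheta_x\|_\infty^2\leq\pi^2\ell(1-\mu_x)/2$. Let $Y_x$ be $\vartheta_x$ minus its mean. Then $F$ is $e^{iY}$ times a constant of modulus one, and
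\[
\sum_x\|Y_x\|_\infty^2\leq20\ell\sum_x(1-\mu_x)\leq20\ell\log\frac1{|\E F(U)|}\leq\frac{20\ell k}{B}.
\]
Apply \eqref{eq:Taylor} to $S_{j-1}$ with $m=k$, $\beta=M^{-k}$ and $\sigma^2=20\ell k/B$. For large $B$ it gives $|\E F(S_{j-1})-\E F(U)|\leq3e^{-k}\leq4\epsilon_{j-1}$.

\smallskip
\emph{Case 2: $|\E F(U)|<\epsilon_{j-1}$.} Let $a,a'$ be copies of $a_j$, independent of each other and of $S_j$ and $U$. Consider the product function
\[
F_{a,a'}(v)=F(v+a)\overline{F(v+a')},
\]
and let $p$ be the probability that its width exceeds $k_j$. We claim that $p\leq\epsilon_j$.

Let $T$ be the set of $x$ with $\phi_x$ nonconstant. The factor of $F_{a,a'}$ at $x$ is constant unless $x\in T$ and $a_x\neq a'_x$. So we may assume $|T|>k_j\geq k$. Put $\eta=\xi-1+1/\ell>0$ and
\[
Y(v)=\frac1{|T|}\sum_{x\in T}\Big(1_{v_x=0}-\frac1\ell\Big).
\]
Since $k_j\geq\xi|T|$, a width above $k_j$ forces $Y(a-a')<-\eta$. Let $m$ be the least even integer with $m\geq\log(2/\epsilon_j)$, so that $m\leq4\log(1/\epsilon_j)\leq4k/B$. We use \eqref{eq:moment} with $\sigma^2=1/k$, $\Lambda\leq1$ and $\beta=\epsilon_j^{2B}$. By Markov's inequality, for large $B$,
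\[
p\leq\Big(\frac4{B\eta^2}\Big)^{m/2}+\epsilon_j^{2B-4\log(1/\eta)}\leq e^{-m}+\frac{\epsilon_j}2\leq\epsilon_j.
\]
This proves the claim.

By Parseval's identity and $\epsilon_{j-1}^2=\epsilon_j$,
\[
\E F_{a,a'}(U)=\sum_w|\widehat F(w)|^2|\E\chi_w(a_j)|^2\leq|\E F(U)|^2+\bias(a_j)^2\leq2\epsilon_j.
\]
Now apply the Cauchy--Schwarz inequality in the variable $S_j$, and then \eqref{eq:ind} for each pair $(a,a')$ of width at most $k_j$:
\[
|\E F(S_{j-1})|^2\leq\E F_{a,a'}(S_j)\leq\E F_{a,a'}(U)+4\epsilon_j+2p\leq8\epsilon_{j-1}^2.
\]
Hence $|\E F(S_{j-1})-\E F(U)|\leq(\sqrt8+1)\epsilon_{j-1}\leq4\epsilon_{j-1}$, which completes the induction.
\end{proof}

\section{Degrees of the Branch Points}\label{sec:degrees}

To apply Proposition~\ref{prop:sum} we need many independent summands in \eqref{eq:v}. Call $m$ \emph{simple} for a branch datum if $\B$ contains exactly one prime of degree $nm$. For a set $I$ of integers in $[1,d]$, let $\omega_I$ be the number of simple $m\in I$, and put $h_I=r\sum_{m\in I}1/m$. The following argument is the power series form of a standard bound for multiplicative functions \cite{HR}.

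\begin{lem}\label{lem:simple}
For $0<y<1$ and a uniform branch datum of degree $D=nd$,
\[
\Prob(\omega_I\leq yh_I)\ll\exp\big(-(1-y+y\log y)h_I\big).
\]
\end{lem}

\begin{proof}
Put $y_m=y$ for $m\in I$, and $y_m=1$ otherwise. Then $q^{-D}A_0(D)\,\E y^{\omega_I}$ is the coefficient of $z^d$ in
\[
\prod_{m\geq1}\Big(1+y_m\pi(nm)(\ell-1)(z/Q)^m+\sum_{i\geq2}\binom{\pi(nm)}{i}(\ell-1)^i(z/Q)^{mi}\Big).
\]
Let $t_m=rz^m/m$. The $m$-th factor is bounded coefficientwise by $1+y_mt_m+\sum_{i\geq2}t_m^i/i!$, and hence by $\exp(y_mt_m+t_m^2+t_m^3)$. Write the product of these exponentials as $\exp(\sum_{j\geq1}c_jz^j)=\sum_{j\geq0}e_jz^j$. We have $0\leq jc_j\ll1$ and
\[
\sum_{j\leq d}c_j=r\log d-(1-y)h_I+O(1).
\]
Logarithmic differentiation gives
\[
de_d=\sum_{j=1}^djc_je_{d-j}\ll\sum_{j<d}e_j\leq\exp\Big(\sum_{j\leq d}c_j\Big)\ll d^re^{-(1-y)h_I}.
\]
By Lemma~\ref{lem:A0}, $\E y^{\omega_I}\ll e^{-(1-y)h_I}$. Markov's inequality finishes the proof.
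\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:proof1}
Let $F_N$ be the indicator function of $\{v\in V:\ell Z(v)=N\}$. By \eqref{eq:Z} and \eqref{eq:G},
\[
\Delta_N=\sum_{w\in W}\widehat{F_N}(w)\frac{A_w(D)}{A_0(D)}.
\]
Lemma~\ref{lem:A0} and Proposition~\ref{prop:Aw} give the asymptotic formula, with
\[
b_N=\frac{n^{r-1}}{c_q}\sum_{w\in W}\widehat{F_N}(w)\beta_w.
\]
It remains to rule out cancellation.

If $\ell=3$ and $q>2$, only $w=\pm\one$ contribute, and $\G_{\one}=\G_{-\one}$. For $0\leq j\leq M$,
\[
\widehat{F_{3j}}(\pm\one)=3^{-M}(-1)^{M-j}\binom Mj\neq0,
\]
so $b_{3j}\neq0$.

In the other cases we use the second moment. If $w\in W$ and $|w|=2$, then up to $\ell$-th powers $f_w$ is a power, with exponent prime to $\ell$, of a fractional linear function of $X$. Automorphisms of $\Pp^1_{\Ff_q}$ preserve the degrees of primes, so all such $w$ have the same $\G_w$. Fix one of them, $w_2$. Each pair of distinct points supports $\ell-1$ elements of $W$. Hence for $x\neq x'$,
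\[
\Prob(v_x=v_{x'}=0)=\frac1{\ell^2}\Big(1+(\ell-1)\frac{A_{w_2}(D)}{A_0(D)}\Big).
\]
Summing over ordered pairs gives
\[
\sum_NN(N-\ell)\Delta_N=q(q+1)(\ell-1)\frac{A_{w_2}(D)}{A_0(D)}.
\]
Since $\beta_{w_2}\neq0$, some $b_N$ is not identically zero.\qed

\subsection{Proof of Theorem~\ref{thm:TV}}
By Lemma~\ref{lem:uniform} we may assume $D<q\leq g^{1+\delta}$. Recall that $d\asymp g$. Choose $0<\nu<\min(r,1/\log2)$, $\xi\in(1-1/\ell,1)$ and an integer $R\geq3$ such that
\begin{equation}\label{eq:delta}
\delta<\Big(1-\frac2R\Big)\nu\log\frac1\xi-\frac1R.
\end{equation}
Let $B$ be as in Proposition~\ref{prop:sum}, and put
\[
J_0=\Big\lceil\frac\nu R\log d\Big\rceil,\qquad J=(R-2)J_0,\qquad k=2\big\lfloor d^{1-1/R}/8\big\rfloor.
\]
For large $d$, \eqref{eq:delta} gives $\xi^JM\leq k$. Since $\nu\log2<1$, we have $2^J\ll d^{1-2/R}$, so also $B2^J\log M\leq k$.

For $1\leq i\leq R-1$, let $I_i$ be the set of integers in $(d^{i/R},d^{(i+1)/R}]$. Then $h_{I_i}=(r/R)\log d+O(1)$. Apply Lemma~\ref{lem:simple} with a fixed $y\in(\nu/r,1)$. It shows that each $I_i$ contains at least $J_0$ simple integers, outside an event of probability $O(d^{-c})$ for some $c>0$. This event depends only on the multiset of degrees of the primes in $\B$.

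Condition on a multiset outside this event. Select the $J_0$ smallest simple integers in each of $I_1,\dots,I_{R-2}$, and the smallest one in $I_{R-1}$. Let $P_1,\dots,P_{J+1}$ be the corresponding primes of $\B$, in order of increasing degree. If $(i-1)J_0<j\leq iJ_0$ with $i\leq R-2$, then $\deg P_j>d^{i/R}$, whereas $2^j\ll d^{(i/R)\nu\log2}$. So for large $d$,
\begin{equation}\label{eq:degrees}
\deg P_j\geq4B2^j\quad(j\leq J),\qquad\deg P_{J+1}\geq4k.
\end{equation}

Condition further on all the unselected pairs $(P,\psi_P)$. Each selected degree occurs only once, so the pairs $(P_j,\psi_{P_j})$ are independent and uniform among the pairs of their respective degrees. Replace $c_0$ by a sum of independent uniform elements $t_1,\dots,t_{J+1}$ of $\Ff_\ell$, and put $a_j=t_j\one+a(P_j,\psi_{P_j})$. By \eqref{eq:v}, the conditional law of $v$ is that of $a_1+\dots+a_J+b$, where $b$ is a fixed translate of $a_{J+1}$.

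For $w\notin W\cup\{0\}$ we have $\E\chi_w(a_j)=0$. For $w\in W$, \eqref{eq:Weil} gives
\[
\E\chi_w(a_j)=\frac1{(\ell-1)\pi(\deg P_j)}\sum_{\deg P=\deg P_j}s_w(P)\ll Mq^{-(\deg P_j)/2}.
\]
As $q$ and $\deg P_j$ are large, $\bias(a_j)\leq M^{-(\deg P_j)/4}$. With \eqref{eq:degrees}, this verifies all the hypotheses of Proposition~\ref{prop:sum}.

For real $t$, the function $e^{itZ}$ is a product function. So the conditional characteristic function of $Z(v)$ is everywhere within $4/M$ of that of $Z(U)$. Both variables take values in $\{0,\dots,M\}$. By Parseval's identity and the Cauchy--Schwarz inequality, the absolute differences of their point probabilities sum to at most $4\sqrt{M+1}/M$. Averaging over the conditioning, we conclude that
\[
\sum_N|\Delta_N|\ll M^{-1/2}+d^{-c}\ll g^{-\min(c,1/2)},
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:all}}
By Lemma~\ref{lem:uniform} we may again assume $q>D$. Let $\varphi$ and $\varphi_0$ be the characteristic functions of $(Z-M/\ell)/\sqrt M$ evaluated at $v$ and at $U$, respectively. Put $m=2\lfloor D/20\rfloor$ and $T=c\sqrt m$, where $0<c\leq e^{-2}$ is small in terms of $\ell$.

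Apply \eqref{eq:Taylor} with $Y=t(Z-M/\ell)/\sqrt M$ and $\sigma=|t|$. By Lemma~\ref{lem:uniform} we may take $\beta=e^{O(m)}q^{-D/3}$. Since $q$ is large, $\beta(\ell M)^{m/2}e^T\leq q^{m-D/3}\leq e^{-m}$. Hence
\[
|\varphi(t)-\varphi_0(t)|\ll|t|e^{-m}\qquad(|t|\leq T).
\]

Let $\varphi_1$ be the characteristic function of the centered normal law of variance $(\ell-1)/\ell^2$. We use two standard facts from the proof of the Berry--Esseen theorem \cite[Chapter~XVI]{Fe}. First, $|\varphi_0(t)-\varphi_1(t)|\ll M^{-1/2}|t|^3e^{-ct^2}$ for $|t|\leq c\sqrt M$. Second, a distribution function with characteristic function $\varphi$ differs from that of this normal law by
\[
O\Big(\frac1T+\int_{-T}^T\frac{|\varphi(t)-\varphi_1(t)|}{|t|}\,dt\Big).
\]
So the distribution functions belonging to $\varphi$ and $\varphi_0$ are both within
\[
O\big(T^{-1}+Te^{-m}+M^{-1/2}\big)=O\big(g^{-1/2}\big)
\]
of the normal one. By \eqref{eq:Z}, the theorem follows.\qed

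\end{document}
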